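# A short proof of completeness of the double chain algorithm for polynomial differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding all instances of a polynomial template that vanish along the solution of a polynomial initial value problem. Boreale's double chain algorithm solves this problem, and also returns the smallest invariant ideal containing those instances. We prove its termination, correctness and relative completeness in three short steps. Termination follows from substituting parameter values into a single polynomial identity. The returned ideal is then seen to be an invariant, and the claim about instances follows from this. The stabilization lemma of the original proof is no longer needed and becomes a corollary. The argument also bounds the number of iterations independently of the initial condition.

## 1. Introduction

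Polynomial ordinary differential equations (ODEs) are a common modelling language for chemical, mechanical and hybrid systems. Conservation laws and equalities between variables of such models are polynomial identities that hold along a solution. In [2], Boreale gave an algorithm that finds all identities fitting a prescribed template, and used it to minimize systems of ODEs. The algorithm computes vector spaces $V_i$ and ideals $J_i$, and stops as soon as the pair $(V_i,J_i)$ repeats. Its analysis has to settle two questions.

1. *Termination*: why must the pair repeat?
2. *Correctness and completeness*: why does the first repetition give the right answer?

The obstacle in both cases is that the ideals $J_i$ need not increase. Each iteration adds new derivatives, but may also discard instances of the template. In [2], termination is therefore proved in two stages: one waits for the spaces to become constant, and then applies the ascending chain condition to the remaining ideals. The second question is answered through a stabilization lemma [2, Lemma 5.2], which says that neither sequence changes after the first repetition. That lemma is the technical core of the proof. It takes a simultaneous induction on both sequences, with an auxiliary ideal membership claim inside the inductive step. The later generalization [3] follows the same plan.

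Our aim is to show that both the two-stage argument and the induction can be dropped. After recalling two classical facts (Section 2), we prove the main theorem [2, Theorem 5.3] for the unchanged algorithm (Section 3). For termination, we apply Hilbert's basis theorem to the template *before* instantiating it, where the ideals do increase. For correctness, we prove the claim about $J_m$ *before* the claim about $V_m$, so that no iteration beyond $m+1$ has to be examined. We then recover the results of [2] on bisimilarity and minimization (Section 4). Earlier work, including the origin of the ideas we use, is discussed at the end (Section 5).

In summary, we offer the following.

1. A self-contained proof of the main theorem of [2], with no stabilization lemma and no dimension argument.
2. As a by-product, an iteration bound that depends only on the vector field and the template.

## 2. Preliminaries

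Let $\mathbf x=(x_1,\dots,x_N)^T$ be a vector of variables, $F=(f_1,\dots,f_N)^T$ a vector of polynomials in $\mathbb R[\mathbf x]$, and $v_0\in\mathbb R^N$. The *initial value problem*
$$\dot{\mathbf x}(t)=F(\mathbf x(t)),\qquad \mathbf x(0)=v_0$$
has a unique solution on some open interval $D$ containing $0$, and this solution is real analytic [6, Ch. 1]. The valid identities form the set
$$\mathcal Z=\{p\in\mathbb R[\mathbf x] : p(\mathbf x(t))=0\text{ for all }t\in D\}.$$

The *Lie derivative* of $p$ is $\mathcal L(p)=\sum_i f_i\,\partial p/\partial x_i$. We write $p^{(j)}$ for the result of applying $\mathcal L$ to $p$ $j$ times. The map $\mathcal L$ is linear and satisfies $\mathcal L(hg)=\mathcal L(h)\,g+h\,\mathcal L(g)$.

**Lemma 2.1** (Taylor criterion). *A polynomial $p$ belongs to $\mathcal Z$ if and only if $p^{(j)}(v_0)=0$ for all $j\ge0$.*

*Proof.* By the chain rule, $p^{(j)}(v_0)$ is the $j$-th derivative of $t\mapsto p(\mathbf x(t))$ at $0$. An analytic function on an interval is zero exactly when all its derivatives at one point are zero. ∎

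We write $\langle S\rangle$ for the ideal generated by $S$. The only algebraic result we need is *Hilbert's basis theorem*: in a polynomial ring over $\mathbb R$ with finitely many variables, every ascending chain of ideals is eventually constant [7, Ch. 2, §5].

**Definition 2.2** (invariant). An *invariant* is an ideal $I\subseteq\mathbb R[\mathbf x]$ such that every element of $I$ vanishes at $v_0$ and $\mathcal L(I)\subseteq I$.

## 3. Computing invariants

### 3.1. Templates

Let $\mathbf a=(a_1,\dots,a_n)$ be further variables, called *parameters*. A *template* [12] is a polynomial $\pi=a_1p_1+\dots+a_np_n$ with $p_1,\dots,p_n\in\mathbb R[\mathbf x]$.

For $h\in\mathbb R[\mathbf a,\mathbf x]$ and $v\in\mathbb R^n$, let $h[v]\in\mathbb R[\mathbf x]$ be the result of substituting $v$ for $\mathbf a$. For $V\subseteq\mathbb R^n$, put $h[V]=\{h[v]:v\in V\}$. We extend $\mathcal L$ to $\mathbb R[\mathbf a,\mathbf x]$ by the same formula, so that parameters behave as constants. Substitution preserves sums and products and commutes with $\mathcal L$. In particular, $\pi^{(j)}[v]=(\pi[v])^{(j)}$.

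### 3.2. The double chain algorithm

For $i\geq 0$, define
$$
\begin{aligned}
V_i&=\{v\in\mathbb R^n:\ \pi^{(j)}[v](v_0)=0\text{ for }0\le j\le i\},\\
J_i&=\big\langle\,\pi^{(j)}[v]:\ v\in V_i,\ 0\le j\le i\,\big\rangle\subseteq\mathbb R[\mathbf x].
\end{aligned}
$$
The algorithm of [2] returns $(V_m,J_m)$ for the least $m$ such that
$$V_{m+1}=V_m\quad\text{and}\quad J_{m+1}=J_m. \tag{1}$$
The generators of $J_i$ vanish at $v_0$ by the definition of $V_i$. Hence
$$\text{every element of }J_i\text{ vanishes at }v_0. \tag{2}$$

**Theorem 3.1** (termination, correctness and relative completeness). *The algorithm terminates, with $m\le k$ for an integer $k$ depending only on $F$ and $\pi$. Moreover:*

*(a) for $v\in\mathbb R^n$, we have $v\in V_m$ if and only if $\pi[v]\in\mathcal Z$; in particular, $\pi[V_m]=\mathcal Z\cap\pi[\mathbb R^n]$;*

*(b) $J_m$ is the smallest invariant containing $\pi[V_m]$.*

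*Proof.* **Termination.** The ideals $\langle\pi^{(0)},\dots,\pi^{(i)}\rangle$ of $\mathbb R[\mathbf a,\mathbf x]$ form an ascending chain. By Hilbert's basis theorem, there are $k$ and $h_0,\dots,h_k\in\mathbb R[\mathbf a,\mathbf x]$ such that
$$\pi^{(k+1)}=h_0\,\pi^{(0)}+\dots+h_k\,\pi^{(k)}. \tag{3}$$
Substituting any $v\in V_k$ in (3) gives $\pi^{(k+1)}[v]\in J_k$, so $v\in V_{k+1}$ by (2). Thus $V_{k+1}=V_k$. The generators of $J_{k+1}$ are then those of $J_k$ together with the polynomials $\pi^{(k+1)}[v]$ just considered, so $J_{k+1}=J_k$. Hence $m$ exists and $m\le k$.

**Part (b).** Let $g=\pi^{(j)}[v]$, with $v\in V_m$ and $j\le m$, be a generator of $J_m$. By (1), $v\in V_{m+1}$ and
$$\mathcal L(g)=\pi^{(j+1)}[v]\in J_{m+1}=J_m.$$
So $\mathcal L(hg)=\mathcal L(h)\,g+h\,\mathcal L(g)\in J_m$ for every $h\in\mathbb R[\mathbf x]$, and summing gives $\mathcal L(J_m)\subseteq J_m$. By (2), $J_m$ is an invariant. It contains $\pi[V_m]$. Any invariant containing $\pi[V_m]$ contains all iterated Lie derivatives of its elements, and hence the generators of $J_m$.

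**Part (a).** If $v\in V_m$, then $\pi[v]$ lies in the invariant $J_m$. All its Lie derivatives therefore lie in $J_m$ and vanish at $v_0$, so $\pi[v]\in\mathcal Z$ by Lemma 2.1. Conversely, if $\pi[v]\in\mathcal Z$, then Lemma 2.1 puts $v$ in every $V_i$. ∎

This completes the proof of the main theorem. The rest of the paper consists of consequences and comments. The first consequence is the lemma on which the original proof was built.

**Corollary 3.2** (stabilization). *For all $i\ge m$, we have $V_i=V_m$ and $J_i=J_m$.*

*Proof.* By (a) and Lemma 2.1, $V_m\subseteq V_i$, and the reverse inclusion holds by definition. So the generators of $J_i$ include those of $J_m$, and they lie in $J_m$ by (b). ∎

**Example 3.3.** Take $\dot x=y$, $\dot y=-x$, $v_0=(0,1)^T$ and $\pi=a_1x^2+a_2y^2+a_3$. Then
$$\pi^{(1)}=2(a_1-a_2)xy,\qquad \pi^{(2)}=2(a_1-a_2)(y^2-x^2),\qquad \pi^{(3)}=-4\pi^{(1)}.$$
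The last equation is an identity of the form (3) with $k=2$. The algorithm runs as follows.

| $i$ | equations of $V_i$ | $J_i$ |
|---|---|---|
| $0$ | $a_2=-a_3$ | $\langle x^2,\ y^2-1\rangle$ |
| $1$ | $a_2=-a_3$ | $\langle x,\ y^2-1\rangle$ |
| $2,3$ | $a_1=a_2=-a_3$ | $\langle x^2+y^2-1\rangle$ |

Here $m=2$, so the bound is attained, and the identity found is $\sin^2t+\cos^2t=1$. The ideals first grow and then shrink.

With $v_0=(0,0)^T$ instead, every $V_i$ is the plane $a_3=0$, while $J_0=\langle x^2,y^2\rangle$ and $J_1=J_2=\langle x^2,xy,y^2\rangle$. So $m=1$, and the algorithm stops before any identity (3) holds.

**Remark 3.4** (sets of initial values). Fix any ideal $I\subseteq\mathbb R[\mathbf x]$, and replace the condition $\pi^{(j)}[v](v_0)=0$ in the definition of $V_i$ by $\pi^{(j)}[v]\in I$. Then (2) becomes $J_i\subseteq I$, and the same three steps give the following.

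- The bound $m\le k$ holds, with the same $k$.
- $J_m$ is the smallest $\mathcal L$-closed ideal containing $\pi[V_m]$.
- $V_m$ consists of those $v$ for which all Lie derivatives of $\pi[v]$ lie in $I$.

If $I$ is the ideal of polynomials vanishing on a set $\psi\subseteq\mathbb R^N$, Lemma 2.1 identifies $\pi[V_m]$ with the set of instances that vanish along every solution starting in $\psi$. This is the completeness of the algorithm POST of [3].

### 3.3. Effective representation

The identity (3) belongs to the analysis only and is never computed. The algorithm is implemented exactly as in [2]. The map $v\mapsto\pi^{(j)}[v]$ is linear, so $V_i$ is the solution space of $i+1$ linear equations. For the same reason, $J_i$ is generated by the finitely many $\pi^{(j)}[b]$ with $j\le i$ and $b$ in a basis of $V_i$. For rational data, test (1) is therefore decidable by linear algebra and Gröbner bases [7, Ch. 2].

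## 4. Bisimilarity and minimization

For completeness, we derive the results that surround the main theorem in [2]. None of them was used above.

An *$\mathcal L$-bisimulation* is a relation $R$ on $\mathbb R[\mathbf x]$ such that $p\,R\,q$ implies $p(v_0)=q(v_0)$ and $\mathcal L(p)\,R\,\mathcal L(q)$. Write $p\sim q$ if some $\mathcal L$-bisimulation relates $p$ to $q$.

**Proposition 4.1** (bisimilarity). *The set $\mathcal Z$ is the largest invariant, and $p\sim q$ if and only if $p-q\in\mathcal Z$.*

*Proof.* By its definition, $\mathcal Z$ is an ideal. By Lemma 2.1, it is an invariant and contains every invariant. Consequently, the relation $p-q\in\mathcal Z$ is an $\mathcal L$-bisimulation. Conversely, an $\mathcal L$-bisimulation relating $p$ to $q$ relates $p^{(j)}$ to $q^{(j)}$ for every $j$. So $p-q\in\mathcal Z$ by Lemma 2.1. ∎

Now run the algorithm on $\pi=a_1x_1+\dots+a_Nx_N$. Let $B$ be an $N\times l$ matrix whose columns form an orthonormal basis of $V_m^\perp$. The next argument is essentially that of [2, Section 6].

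**Corollary 4.2** (minimal exact reduction). *The solution of*
$$\dot{\mathbf y}=B^TF(B\mathbf y),\qquad \mathbf y(0)=B^Tv_0$$
*exists on $D$ and satisfies $\mathbf x(t)=B\mathbf y(t)$. If $\mathbf x(t)=C\mathbf z(t)$ on $D$ for an $N\times r$ matrix $C$ and any function $\mathbf z$, then $r\ge l$.*

*Proof.* By Theorem 3.1(a), $V_m$ is the orthogonal complement of $\{\mathbf x(t):t\in D\}$, so this set spans $V_m^\perp$. Hence $\mathbf x(t)=BB^T\mathbf x(t)$. It follows that $B^T\mathbf x(t)$ solves the displayed problem, and it equals $\mathbf y(t)$ by uniqueness. If $\mathbf x(t)=C\mathbf z(t)$, the column space of $C$ contains $V_m^\perp$, so $r\ge l$. ∎

## 5. Conclusion, further and related work

We have derived the main theorem of [2] from Hilbert's basis theorem, the product rule and the Taylor criterion, each applied directly. The proof does not follow the evolution of either chain. It inspects only the steps from $k$ to $k+1$ and from $m$ to $m+1$.

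### 5.1. Directions for further work

The product rule serves only to pass from the generators of $J_m$ to the whole ideal. This suggests applying the same proof to template algorithms for other products of series, such as those classified by Clemente [5]. We have not pursued this.

### 5.2. Related work

The algorithm and statements (a) and (b) are Boreale's, and the closest proofs are his, in [2] and [3]. The check that $J_m$ is closed under $\mathcal L$ and the minimality argument already occur in his proof of (b). There they come after (a), which is obtained from the stabilization lemma. Our observation is that they need only the stopping test, and that they imply both (a) and that lemma. This reversal and the termination argument through (3) are the contribution of the present note.

Treating parameters as additional variables is a known device. Müller-Olm and Seidl [10] use it for imperative programs. The parametric rank theorem of Liu, Zhan and Zhao [9, Theorem 16] applies Hilbert's theorem in $\mathbb R[\mathbf a,\mathbf x]$, and in our notation it gives a uniform bound for the stabilization of the $V_i$. The device also appears in [2, Remark 5.8], as the basis of a different algorithm whose cost the double chain is designed to avoid. We use it to analyse the double chain itself, where one identity yields both halves of (1).

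For a fixed polynomial, stopping when the next Lie derivative lies in the ideal of the previous ones is standard. See [9, Theorem 15], Ghorbal and Platzer [8], and the naive algorithm of [2]. Novikov and Yakovenko [11] bound the length of such chains explicitly, and Clemente [4] extends their analysis to several derivations. These works concern ascending chains, which the $J_i$ are not in general. Their bounds can be applied to our $k$ by viewing the parameters as variables with zero derivative.

In discrete time, Bayarmagnai, Mohammadi and Prébet [1] compute the polynomial loop invariants in a given finite-dimensional space, also by combining linear algebra with ideal computations. Their algorithms and stopping criterion differ from the ones studied here.
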